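\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The shortest cycle missing from large degree $3$-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph on $n$ vertices is degree $3$-critical if it has $2n-2$ edges and no proper induced subgraph of minimum degree at least $3$. Narins, Pokrovskiy, and Szab\'o constructed arbitrarily large such graphs without a $23$-cycle, and showed that the shortest length which can be avoided in this way is at least $7$. We improve both bounds. There are arbitrarily large degree $3$-critical graphs without a $21$-cycle, and every sufficiently large degree $3$-critical graph has cycles of all lengths $3,4,\dots,12$.
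\end{abstract}

\section{Introduction}

If a graph on $n\geq 2$ vertices can be taken apart by repeatedly deleting a vertex of degree at most $2$, then it has at most $2n-3$ edges. One more edge therefore forces an induced subgraph of minimum degree at least $3$. A graph with $n$ vertices and $2n-2$ edges is called \emph{degree $3$-critical} if it has no such induced subgraph other than itself.

Erd\H{o}s, Faudree, Gy\'arf\'as, and Schelp~\cite{EFGS} proved that for $n\geq 5$ these graphs have cycles of lengths $3$, $4$, and $5$. Bollob\'as and Brightwell~\cite{BB} showed that their circumference is at least $(4-o(1))\log_2 n$, which is asymptotically best possible. For short cycles, the following was expected.

\begin{conjecture}[\cite{EFGS}]\label{Conj}
For every $\ell\geq 3$, all sufficiently large degree $3$-critical graphs contain a cycle of length $\ell$.
\end{conjecture}

Call $\ell\geq 3$ \emph{avoidable} if there are arbitrarily large degree $3$-critical graphs with no $C_\ell$, and let $\ell_0$ be the least avoidable length. Narins, Pokrovskiy, and Szab\'o~\cite{NPS} disproved Conjecture~\ref{Conj} by showing that $23$, and every larger odd number, is avoidable. They also proved that $6$ is not, so that $7\leq \ell_0\leq 23$, and they raised the problem of finding $\ell_0$. More recently Di Braccio, Katsamaktsis, Ma, Malekshahian, and Zhao~\cite{DKMMZ} showed that degree $3$-critical graphs have $\Omega(\log n)$ different cycle lengths, and settled two conjectures from~\cite{NPS} on paths in trees. To our knowledge, neither bound on $\ell_0$ has been improved. Our first result lowers the upper bound.

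\begin{theorem}\label{Upper}
There are arbitrarily large degree $3$-critical graphs with no cycle of length $21$, and indeed with no cycle of length congruent to $21$ modulo $24$.
\end{theorem}

The examples in~\cite{NPS} are built from trees with degrees $1$ and $3$ whose leaves all lie in one class of the bipartition. It is proved there that large graphs of this kind always contain a $21$-cycle. We get past this barrier by a short modification of their construction, which allows vertices of degree $2$ in the tree.

Most of the paper is devoted to the lower bound, where no structure may be assumed.

\begin{theorem}\label{Lower}
Every sufficiently large degree $3$-critical graph contains cycles of all lengths $3,4,\dots,12$.
\end{theorem}

Together the two theorems give
\[
13\leq \ell_0\leq 21 .
\]
It was also asked in~\cite{NPS} whether any even length is avoidable. Theorem~\ref{Lower} rules out $8$, $10$, and $12$. We do not settle that question in general, and we do not determine $\ell_0$ exactly.

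The idea behind Theorem~\ref{Lower} is that a missing cycle length forces tree-like behaviour. A large degree $3$-critical graph without $C_\ell$ has a long path of vertices of degree $3$. Between the neighbours of this path we find paths whose lengths are governed by a tree metric. This yields a sequence of points in a tree in which the distance between the $i$th and $j$th terms avoids certain values close to $|i-j|$. Such sequences generalize the $k$-avoiding sequences of~\cite{NPS}, and we show that they do not exist when the tree has small radius.

Section~\ref{SecUpper} contains the proof of Theorem~\ref{Upper}. We construct the tree metric in Section~\ref{SecFrames} and find the long path in Section~\ref{SecPath}. Avoiding sequences are studied in Section~\ref{SecSeq}, and Theorem~\ref{Lower} is deduced in Section~\ref{SecLower}. Section~\ref{SecRemarks} discusses what remains open.

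\section{Counterexample without $21$-cycles}\label{SecUpper}

Let $T$ be a tree with at least two vertices and maximum degree at most $3$. Call a vertex of $T$ \emph{deficient} if its degree is at most $2$. Form $G(T)$ by adding two adjacent vertices $x$ and $y$, joining each leaf of $T$ to both of them, and joining each vertex of degree $2$ to $x$. When there are no vertices of degree $2$, this is the construction of~\cite{NPS}.

\begin{lemma}\label{GT}
The graph $G(T)$ is degree $3$-critical. If all deficient vertices lie in one class of the bipartition of $T$, then every odd cycle of $G(T)$ has length $d+3$, where $d$ is the distance in $T$ between two (possibly equal) deficient vertices.
\end{lemma}
\begin{proof}
Let $t=|T|$. Every vertex of $T$ has degree $3$ in $G(T)$, so $3t-2(t-1)=t+2$ edges join $T$ to $\{x,y\}$. Hence $G(T)$ has $t+2$ vertices and $2t+2$ edges. An induced subgraph of minimum degree at least $3$ contains a vertex of $T$, and with any vertex of $T$ it contains all its neighbours. So it is the whole graph.

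Under the additional hypothesis $G(T)-xy$ is bipartite. An odd cycle thus uses $xy$, and deleting $x$ and $y$ from it leaves a path in $T$ with deficient ends.
\end{proof}

Let $(a_i)$ be the sequence of period $24$ given below, where $i+a_i$ and $i-a_i$ are reduced modulo $24$. It arises from the $20$-avoiding sequence of~\cite{NPS} by subtracting $1$ from every term.
\[
\begin{array}{c|cccccccccccc}
i     &0&1&2&3&4&5&6&7&8&9&10&11\\ \hline
a_i   &0&1&0&3&2&1&6&5&4&5&6&1\\
i+a_i &0&2&2&6&6&6&12&12&12&14&16&12\\
i-a_i &0&0&2&0&2&4&0&2&4&4&4&10\\ \hline\hline
i     &12&13&14&15&16&17&18&19&20&21&22&23\\ \hline
a_i   &2&3&0&1&0&7&8&5&4&5&8&7\\
i+a_i &14&16&14&16&16&0&2&0&0&2&6&6\\
i-a_i &10&10&14&14&16&10&10&14&16&16&14&16
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{Upper}]
Let $N$ be a positive multiple of $24$ and take a path $v_0v_1\dots v_N$. Whenever $a_i\geq 1$, join $v_i$ to the root of a new perfect binary tree of depth $a_i-1$. Call the resulting tree $T$. Since $a_0=a_N=0$, its deficient vertices are the $v_i$ with $a_i=0$ and the leaves of the attached trees. Each of them belongs to an index $i$ and is at distance $a_i$ from $v_i$. As $i+a_i$ is even, they all lie in the class of $v_0$.

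Two deficient vertices with the same index are at distance at most $16$. Two with indices $i<j$ are at distance $(j+a_j)-(i-a_i)$. Modulo $24$ we have
\[
j+a_j\in\{0,2,6,12,14,16\}\qquad\text{and}\qquad i-a_i+18\in\{4,8,10,18,20,22\}.
\]
These sets are disjoint, so no such distance is congruent to $18$. Lemma~\ref{GT} shows that $G(T)$ is as required.
\end{proof}

\section{Possible path lengths in stacked graphs}\label{SecFrames}

A \emph{stacked graph} is a graph with an ordering $u_1,u_2,\dots$ of its vertices such that $u_1u_2$ is an edge and every later vertex has exactly two earlier neighbours, its \emph{parents}. The \emph{height} of $u_1$ and $u_2$ is $0$, and the height of any other vertex is one more than the larger height of its parents. A set $S$ of at least two vertices is \emph{tight} if it spans exactly $2|S|-3$ edges. Such orderings were already used in~\cite{EFGS}.

\begin{lemma}\label{Basic}
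Let $G$ be a degree $3$-critical graph on $n\geq 4$ vertices. Every set $S\subsetneq V(G)$ with $|S|\geq 2$ spans at most $2|S|-3$ edges, and if $S$ is tight then $G[S]$ has a stacked ordering. Moreover $\delta(G)\geq 3$, and every vertex has a neighbour of degree $3$.
\end{lemma}
\begin{proof}
Delete vertices of degree at most $2$ from $G[S]$ one at a time. In the reverse order each vertex has at most two earlier neighbours, which gives the statements about $S$. For any vertex $v$, the graph $G-v$ has at most $2n-5$ edges, so $d(v)\geq 3$. It also has a vertex of degree at most $2$, which must be a neighbour of $v$ of degree $3$ in $G$.
\end{proof}

From now on fix $\ell\geq 7$. Let $J$ be one of the sets $\{1,2\}$, $\{0,1,2\}$, $\{4,5\}$, and put
\[
L=\ell-1-\max J .
\]

\begin{definition}
A \emph{$J$-frame} in a stacked graph $K$ consists of a vertex set $X\supseteq\{u_1,u_2\}$, a function $\mu:X\to\Z_{\geq0}$, and a symmetric function $\gamma:X^2\to\Z_{\geq 0}\cup\{\infty\}$ with $\gamma(p,p)=\infty$. Writing $m(p,q)=\mu(p)+\mu(q)+\gamma(p,q)$, we require the following for all $p,q,r\in X$.
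\begin{enumerate}[(F1)]
\item $\gamma(p,r)\geq\min\{\gamma(p,q),\gamma(q,r)\}$.
\item If $\gamma(p,q)<\infty$, then $\gamma(p,q)+2\mu(p)\leq L$, and for every $s\in J$ there is a $p$--$q$ path of length $m(p,q)+s$ in $K[X]$.
\item If $\gamma(p,q)=\infty$, then $|\mu(p)-\mu(q)|\leq 1$, and no vertex outside $X$ has $p$ and $q$ as its two parents.
\end{enumerate}
\end{definition}

We will often use that an inequality like (F1), valid for all triples, is an equality whenever the two terms on its right differ.

The next lemma says that in the absence of $C_\ell$ a frame spreads to the whole graph. It is modelled on the known correspondence between valuated matroids of rank two and trees (see~\cite{DMT}), but we need no results from that theory.

\begin{lemma}\label{Extend}
Let $K$ be a stacked graph with no $C_\ell$. Every $J$-frame on a set $X$ extends to a $J$-frame on $V(K)$ such that, for every $v\notin X$ with parents $v',v''$ and every $q$ earlier than $v$,
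\begin{equation}\label{Rec}
m(v',v'')\leq L-2\qquad\text{and}\qquad m(v,q)=1+\min\{m(v',q),m(v'',q)\}.
\end{equation}
\end{lemma}
\begin{proof}
We add the missing vertices in order. So let $v$ be the earliest vertex outside the current set $X$, and name its parents so that $\sigma=\mu(v'')-\mu(v')\geq 0$. By (F3), $\gamma(v',v'')$ is finite. By (F2), $m(v',v'')\leq L$, and $v$ lies on a cycle of length $m(v',v'')+2+s$ for each $s\in J$. The two largest values of $s$ exclude $m(v',v'')=L-1$ and $m(v',v'')=L$. This proves the inequality in~\eqref{Rec}.

Put $\kappa=\gamma(v',v'')+\sigma$, and define
\[
\mu(v)=\mu(v')+1,\qquad \gamma(v,q)=\min\{\gamma(v',q),\kappa\}\quad (q\in X).
\]
We claim that $\gamma(v,q)=\min\{\gamma(v',q),\gamma(v'',q)+\sigma\}$. If $\gamma(v',q)>\gamma(v',v'')$, this holds because $\gamma(v'',q)=\gamma(v',v'')$. Otherwise $\gamma(v'',q)\geq\gamma(v',q)$, and both sides equal $\gamma(v',q)$. The claim gives the equation in~\eqref{Rec} for all $q\in X$. Hence the paths from $v$ required by (F2) are obtained by adding an edge to paths from $v'$ or $v''$.

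Next, $\gamma(v,q)+2\mu(v)\leq \kappa+2\mu(v)=m(v',v'')+2\leq L$. Also $\gamma(v,q)+2\mu(q)\leq L$. This follows from (F2) if $\gamma(v',q)$ is finite, and from $\mu(q)\leq\mu(v')+1=\mu(v)$ if it is not. Condition (F1) persists since $\gamma(v,\cdot)$ is a truncation of $\gamma(v',\cdot)$, and (F3) persists since $\gamma(v,q)$ is finite for $q\neq v$.
\end{proof}

The first three vertices of a stacked graph form a triangle. By permuting them we can always arrange that $u_4$ has parents $u_1$ and $u_2$.

\begin{lemma}\label{Start}
Let $K$ be a stacked graph with no $C_\ell$ and with at least five vertices, in which $u_4$ has parents $u_1$ and $u_2$. Then $K$ has a $J$-frame, all of whose vertices have height at most $3$, such that one of the following holds.
\begin{enumerate}[(a)]
\item $J=\{0,1,2\}$, and distinct $p,q$ have $\gamma(p,q)=\infty$ exactly when $\mu(p)=\mu(q)=0$.
\item $J=\{4,5\}$.
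\end{enumerate}
\end{lemma}
\begin{proof}
Write $x=u_1$ and $y=u_2$, and let $Z$ be the set of vertices with parents $x$ and $y$, so $|Z|\geq2$. We specify $\gamma$ only on distinct pairs. In every case (F1), (F3) and the bound on heights are immediate, so we check (F2).

\medskip\noindent\emph{Case 1: $|Z|\geq 3$.} Let $X=\{x,y\}\cup Z$. Set $\mu(x)=\mu(y)=0$ and $\mu=1$ on $Z$. Set $\gamma(x,y)=\infty$ and $\gamma=0$ otherwise. For distinct $z,z',z''\in Z$ we have the paths $zx$, $zyx$, $zyz'x$ and the paths $zxz'$, $zxyz'$, $zxz''yz'$. As $L=\ell-3\geq 2$, we obtain (a).

\medskip\noindent\emph{Case 2: $Z=\{z,z'\}$, and some vertex $v$ has one parent in $\{x,y\}$ and one in $Z$.} Say the parents are $x$ and $z$. Then $x$ is adjacent to every vertex of the path $vzyz'$. Within $X=\{x,v,z,y,z'\}$, the vertex $x$ is joined to each other vertex by paths of lengths $1,2,3$, and any two other vertices are joined by paths of lengths $2,3,4$. We obtain (a) with $\gamma=0$, $\mu(x)=0$, and $\mu=1$ elsewhere.

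\medskip
Suppose from now on that neither case applies. We will obtain (b), so $L=\ell-6$. Let $Z=\{z,z'\}$ and let $W$ be the set of vertices with parents $z$ and $z'$. Then $u_5\in W$. Put $Y=\{x,y\}\cup Z\cup W$, and call $\{x,y\}$, $Z$, and $W$ its \emph{parts}. Two vertices in different parts are joined in $K[Y]$ by paths of lengths $3$ and $4$. Up to symmetry, with $w\in W$, these are
\[
xz'yz,\ xyz'wz;\qquad xyzw,\ xz'yzw;\qquad zxz'w,\ zxyz'w.
\]
Distinct $w,w'\in W$ are joined by the paths $wzxz'w'$ and $wzxyz'w'$, of lengths $4$ and $5$.

Let $U$ be the set of vertices outside $Y$ with both parents in $Y$. Each of them has a parent in $W$. Let $U'\subseteq U$ consist of those with both parents in $W$. We take $X=Y\cup U$. Set $\gamma=\infty$ within $Y$, $\gamma=0$ between $Y$ and $U$, $\gamma=2$ within $U'$, and $\gamma=1$ on the remaining pairs in $U$. Set $\mu=0$ outside $W$. Two vertices of $U'$ are joined through distinct parents in $W$ by paths of lengths $6$ and $7$. Any other two vertices of $U$ are joined through parents in different parts by paths of lengths $5$ and $6$. It remains to define $\mu$ on $W$ and to treat the pairs between $U$ and $Y$.

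\medskip\noindent\emph{Case 3: $U'=\emptyset$.} Set $\mu=0$ on $W$. If $u\in U$ and $q\in Y$, then some parent of $u$ is not in the part of $q$. This gives $u$--$q$ paths of lengths $4$ and $5$. The inequality in (F2) holds as $L\geq 1$.

\medskip\noindent\emph{Case 4: some $u^*\in U'$ exists, with parents $w_1$ and $w_2$.} Set $\mu=1$ on $W$. Since $u^*w_1zxyz'w_2$ is a $7$-cycle, we have $\ell\geq 8$ and $L\geq 2$, so the inequality in (F2) holds. Let $u\in U$. Its parent in $W$ gives paths of lengths $4$ and $5$ to every vertex of $Y\setminus W$.

For $w\in W$ we need $u$--$w$ paths of lengths $5$ and $6$. These exist if $u$ has a parent in $W\setminus\{w\}$. Otherwise $u\neq u^*$, and by symmetry $x$ or $z$ is a parent of $u$. If it is $x$, use $uxzw'z'w$ and $uxyzw'z'w$ with $w'\in W\setminus\{w\}$. If it is $z$, then $uzxyz'w$ has length $5$. For length $6$, we may assume $w\neq w_1$, and we use $uzxz'w_1u^*w_2$ if $w=w_2$ and $uzw_1u^*w_2z'w$ if not.
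\end{proof}

\section{Long paths of vertices of degree $3$}\label{SecPath}

The \emph{base} of a tight set $S$ in a stacked graph is the pair formed by its two earliest vertices. Counting edges shows that the base is an edge, and that every other vertex of $S$ has both its parents in $S$.

\begin{lemma}\label{Bases}
Let $v$ be a vertex of a stacked graph with no $C_\ell$. The tight sets which contain $v$, but not as their earliest vertex, have at most $\ell-1$ different bases.
\end{lemma}
\begin{proof}
At most two of these bases contain $v$. To count the others we may assume $v\neq u_1,u_2$. The triangle $u_1u_2u_3$, with $\mu=0$ and with $\gamma=0$ on distinct pairs, is a $\{1,2\}$-frame. Extend it by Lemma~\ref{Extend}.

Start with the pair of parents of $v$, on which $m\leq\ell-5$. As long as the current pair is not inside the triangle, replace its later member by a parent of that member so that $m$ drops by one, using~\eqref{Rec}. The two members stay distinct because $m$ is finite. Finally, if the pair contains $u_3$, replace $u_3$ so as to get $\{u_1,u_2\}$. This produces at most $\ell-3$ pairs.

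Let $S$ be a tight set containing $v$ outside its base. The first pair lies in $S$. If a pair lies in $S$ and is not its base, then it is not the last pair, and the next pair lies in $S$ as well. So the base of $S$ is one of our pairs.
\end{proof}

Write $G_3$ for the subgraph of $G$ induced by its vertices of degree $3$. If $G$ is degree $3$-critical and $v\in G_3$, then $G-v$ has a stacked ordering by Lemma~\ref{Basic}.

\begin{lemma}\label{SameEdge}
Let $G$ be degree $3$-critical and let $v,w\in G_3$. If $G-v$ and $G-w$ have stacked orderings which begin with the same edge, then $v$ and $w$ lie in the same component of $G_3$.
\end{lemma}
\begin{proof}
Assume that $v\neq w$ and that the first two vertices come in the same order. Append $v$ and $w$ to the respective orderings and direct each edge towards its earlier end. We get acyclic orientations $D_v$ and $D_w$ of $G$. Their outdegrees agree, except that $v$ has one more outgoing edge in $D_v$, and $w$ has one more in $D_w$. Hence the edges of $D_v$ which are reversed in $D_w$ form a directed path $Q$ from $v$ to $w$.

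Since $\delta(G)\geq 3$, every vertex other than $v$ has an incoming edge in $D_v$. Suppose that a vertex $u$ of $Q$ has an incoming edge not on $Q$. Follow edges backwards, starting with this one, until $Q$ is met again at a vertex $u'$. By acyclicity $u'$ precedes $u$ on $Q$. The directed path from $u'$ to $u$ just found is also present in $D_w$, where it forms a directed cycle with part of the reversed $Q$. This is impossible. So all vertices of $Q$ other than $v$ have indegree $1$ in $D_v$, and $Q$ lies in $G_3$.
\end{proof}

\begin{proposition}\label{LongPath}
If $G$ is degree $3$-critical and has no $C_\ell$, then $G_3$ has at most $3\ell$ components. Consequently, $G_3$ contains an induced path of any prescribed length once $G$ is large enough.
\end{proposition}
\begin{proof}
The \emph{closure} of a vertex set is obtained by repeatedly adding vertices with at least two neighbours in the current set. Choose a representative $v$ of each component of $G_3$, and let $e_v$ be the first edge of a stacked ordering of $G-v$. The closure of $e_v$ in $G$ is $V(G)$. By Lemma~\ref{SameEdge} the edges $e_v$ are distinct.

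Fix $t\in G_3$ and a stacked ordering of $G-t$. At most three of the edges $e_v$ contain $t$. For each other representative $v$, let $S_v$ be the closure of $e_v$ in $G-t$. It is tight by Lemma~\ref{Basic}.

The sets $S_v$ are distinct. Indeed, suppose that $S_v=S_w$. Continue the closure process from this set in $G$, and let $u$ be the last vertex added. By Lemma~\ref{Basic}, every vertex added before $u$ brings exactly two edges. So $u\in G_3$, and $G-u$ has stacked orderings beginning with $e_v$ and with $e_w$. Lemma~\ref{SameEdge} puts both $v$ and $w$ in the component of $u$, so $v=w$.

Each $S_v$ is the closure of its base in $G-t$, so the bases are distinct as well. Since the closure of $S_v$ in $G$ is $V(G)$, the vertex $t$ has at least two neighbours in $S_v$. One of these is not the earliest vertex of $S_v$. Applying Lemma~\ref{Bases} to the three neighbours of $t$, we see that there are at most $3+3(\ell-1)=3\ell$ representatives.

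Every vertex has a neighbour in $G_3$, so $|G_3|\geq |G|/3$. Thus some component of $G_3$ has at least $|G|/(9\ell)$ vertices. Its degrees are at most $3$, so its diameter tends to infinity with $|G|$, and shortest paths are induced.
\end{proof}

\section{Avoiding sequences in trees}\label{SecSeq}

Consider a symmetric array $(g_{ij})_{i,j\in\Z}$ of non-negative integers whose diagonal entries all have the same parity, and which satisfies
\begin{equation}\label{Ultra}
g_{ik}\geq\min\{g_{ij},g_{jk}\}\qquad\text{for all } i,j,k.
\end{equation}
In particular $g_{ij}\leq g_{ii}$. Write $g_{ii}=2a_i+\eps$ with $\eps\in\{0,1\}$, and put
\[
d_{ij}=a_i+a_j+\eps-g_{ij},\qquad e_{ij}=d_{ij}-|i-j|.
\]
One may picture position $i$ as a point at depth $g_{ii}/2$ in a rooted tree. The paths from the root to $i$ and to $j$ separate at depth $g_{ij}/2$, and $d_{ij}$ is the distance between the two points. We call $i$ and $j$ \emph{partners} if $e_{ij}\geq 2$, and \emph{twins} if $d_{ij}=0$. Twins have identical rows in the array.

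\begin{definition}
Suppose that every position has a partner to its left and a partner to its right. The array is a \emph{weak sequence} if
\begin{itemize}
\item $g_{ii}\leq 6$ for all $i$, and $e_{ij}\notin\{0,1\}$ whenever $|i-j|\geq 2$.
\end{itemize}
It is a \emph{strong sequence} if
\begin{itemize}
\item $g_{ii}\leq 9$ for all $i$, any two positions with $a_i=a_j=4$ are twins, and $e_{ij}\notin\{-1,0,1\}$ unless $i$ and $j$ are twins.
\end{itemize}
\end{definition}

\begin{theorem}\label{NoSeq}
There is no weak sequence and no strong sequence.
\end{theorem}

Both notions are invariant under translating and reflecting $\Z$. They are also preserved when the smallest entry is subtracted from all entries, so we assume throughout that some entry is $0$.

Say that $i$ and $j$ have the same \emph{colour} if $g_{ij}\geq 1$. By~\eqref{Ultra} this relation is transitive. Call position $i$ a \emph{zero} if $a_i=0$, and a \emph{one} if $a_i=1$. If there are no zeros, then the colours partition $\Z$, and some two consecutive positions have different colours.

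Put $l_i=i-a_i$ and $r_i=i+a_i+\eps$, so that $e_{ij}=r_i-l_j-g_{ij}$ for $i<j$. For $j\geq i+2$, say that $i$ and $j$ \emph{touch} if $r_i-l_j$ lies in $\{0,1\}$ in the weak case, or in $\{-1,0,1\}$ in the strong case. \emph{Positions which touch have the same colour.} This observation takes the place of the fault lines of~\cite{NPS}.

When working around position $0$ we write $o_j=a_j-|j|$ and $g_j=g_{0j}$ for $j\neq 0$. Then
\[
e_{0j}=a_0+\eps+o_j-g_j,\qquad\text{and}\qquad e_{ij}=o_i+o_j+\eps-g_{ij}\quad\text{for } i<0<j.
\]
For both kinds of sequence, we first exclude small values of $a_i$ and then show that the colour can never change.

\subsection{Weak sequences}

\begin{lemma}\label{WeakSmall}
In a weak sequence $a_i\in\{2-\eps,3-\eps\}$ for all $i$.
\end{lemma}
\begin{proof}
By definition $a_i\leq 3-\eps$.

Suppose that $\eps=1$ and $a_0=0$. A partner $j$ of $0$ has $o_j-g_j\geq 1$, so $a_{\pm1}=2$ and $g_{\pm1}=0$. For $j\geq2$ we cannot have $o_j=0$, since $g_j\leq 1$. Nor can $o_j=-1$, since $j$ would touch both $0$ and $-1$. Hence $a_2=0$ and $a_3\neq 2$. But we have just seen that both neighbours of a zero have value $2$, a contradiction.

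Suppose that $\eps=0$ and $a_0=0$. The left partner of $0$ is $-1$, with $a_{-1}=3$. For $j\geq 2$ we have $e_{0j}=o_j\leq 1$, and so $o_j\leq -1$. Thus $2$ touches $-1$, and in particular $a_2=1$. A right partner $j$ of $2$ satisfies $3+o_j-g_{2j}\geq 2$, so $o_j=-1$ and $g_{2j}=0$. But then both $2$ and $j$ touch $-1$, a contradiction.

Finally suppose that $\eps=0$ and $a_0=1$. For $|j|\geq2$, if $o_j=0$ then $g_j=2$, and if $o_j=1$ then $g_j=0$. Call this one \emph{sharp} if some $j$ has $o_j=1$ and $g_j=0$. If it is not sharp, then its partners give $a_{\pm1}=3$ and $g_{\pm1}\leq 1$.

Let it be sharp, say with $j<0$. No $k\geq2$ has $o_k\in\{-1,0\}$, as $k$ would touch both $j$ and $0$. So $a_2=3$, $a_3=1$, and $a_4\neq 3$. Now position $2$ witnesses sharpness, so the same holds on the left. Since $a_4\neq3$, the one at $3$ is sharp, and so $a_6=1$ and $a_7\neq3$. Then the one at $6$ is sharp, which gives $a_4=3$, a contradiction.

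Hence there are no sharp ones, and $a_{\pm2}\neq 3$. Either $a_2=2$, or $a_2=1$ and $a_3=3$. In both cases some $k\geq 2$ has $o_k=0$ and $g_k=2$. Then $g_{-1,k}=g_{-1}$ and $e_{-1,k}=2-g_{-1}$, which forces $g_{-1}=0$. By symmetry $g_1=0$. If $a_2=1$, then $2$ touches both $-1$ and $0$, so in fact $a_2=2$. Now $1$ and $2$ have different colours and $r_1=r_2=4$. No position touches both, so $a_6=1$ and $a_7\neq 3$. This makes the one at $6$ sharp, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{NoSeq} for weak sequences]
Put $\alpha=2-\eps$, and let $i$ and $i+1$ have different colours. If $a_i>a_{i+1}$, then $r_i=r_{i+1}$, and position $r_i+\alpha$ touches both. By reflection $a_i<a_{i+1}$ is impossible too. So consecutive positions of different colours have equal values.

Now $r_i=r$ and $r_{i+1}=r+1$ for some $r$, and no $j\geq i+3$ has $l_j=r$. Hence $a_{r+\alpha}=\alpha+1$ and $a_{r+\alpha+1}=\alpha$. These two positions touch $i$ and $i+1$ respectively. So they have different colours and different values, a contradiction.
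\end{proof}

\subsection{Strong sequences}

Fix a strong sequence. Call $i$ a \emph{peak} if $a_i=4$, and call a position \emph{red} if it has the colour of a peak. All peaks are twins, so position $j$ has the same distance $\delta_j=d_{jp}$ from every peak $p$. We have $4-a_j\leq\delta_j\leq a_j+4+\eps$, with equality on the right exactly when $j$ is not red. Moreover,
\begin{equation}\label{Peak}
\text{if $p$ is a peak and $j$ is not, then $\delta_j$ differs from $|j-p|$ by at least $2$.}
\end{equation}

\begin{lemma}\label{Zeros}
If $a_0=0$, then $\eps=1$, $a_{\pm3}=4$, and $a_{\pm5}\neq4$. There are no ones in $[-3,3]$, and at least one of the positions $\pm4$ is a red one.
\end{lemma}
\begin{proof}
Suppose that $\eps=0$. A left partner $i$ of $0$ has $o_i\in\{2,3\}$, so it touches every $j>0$ with $o_j\in\{-3,-2\}$. For $j\geq3$ we have $e_{0j}=o_j\leq 1$, and so $o_j\leq-2$. Thus $3$ touches $i$, and in particular $a_3=1$. A right partner $j$ of $3$ satisfies $4+o_j-g_{3j}\geq2$, so $o_j=-2$ and $g_{3j}=0$. But both $3$ and $j$ touch $i$, a contradiction.

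So $\eps=1$, and $e_{0j}=1+o_j-g_j$ with $g_j\in\{0,1\}$. Hence $o_j\notin\{-1,0\}$ unless $j=\pm1$ is a twin of $0$. This gives
\[
a_{\pm1}\neq1,\quad a_{\pm2}\in\{0,3,4\},\quad a_{\pm3}\in\{0,1,4\},\quad a_{\pm4}\leq2,\quad a_{\pm5}\neq4,
\]
and it shows that consecutive zeros are twins. Further, $o_j=1$ implies $g_j=0$, and $o_j=-2$ implies $g_j=1$. Two such positions on opposite sides would touch, so
\begin{equation}\label{Opp}
\text{the values $o=1$ and $o=-2$ do not occur on opposite sides of a zero.}
\end{equation}
These facts hold around every zero. We exclude three configurations in turn.

Suppose that $a_2=0$. No $i<0$ has $o_i=1$, by~\eqref{Opp}. No $i<0$ has $o_i=2$, since that value becomes $0$ when measured from the zero at $2$. Hence $a_{-2}=0$, and the left partner of $0$ gives $a_{-1}=4$. By reflection $a_3=4$. Now positions $-2$ and $3$ contradict~\eqref{Opp}.

Suppose that $a_3=0$. The zero at $3$ gives $a_{-2}\neq4$ and $a_4\neq1$. So $a_{-2}=3$, and~\eqref{Opp} gives $a_4=0$. By reflection $a_{-1}=0$. Each of the positions $1$ and $-3$ is two steps from one zero and three steps from another, so both are peaks. The peak at $1$ shows that $4$ is not red. But its twin $3$ touches the peak at $-3$, a contradiction.

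Suppose that $a_3=1$. By~\eqref{Opp} and the previous two paragraphs, $a_{-3}=1$ and $a_{\pm2}=4$. Also $a_4\in\{1,2\}$, because a zero is never next to a one. Now~\eqref{Peak} gives $\delta_3=3$ and $\delta_4=4$, that is, $g_{23}=3$ and $g_{24}=a_4+1\leq 3$. Hence $g_{34}\geq a_4+1$ and $d_{34}\leq1$. This forces $3$ and $4$ to be twins, although $\delta_3\neq\delta_4$.

Therefore $a_{\pm3}=4$, and $a_{\pm4}\leq 1$ by~\eqref{Opp}. If $a_4=0$, then $a_1=4$ and so $a_{-4}\neq0$. Thus there is a one at $4$ or $-4$. It touches the peak at $-3$ or $3$ respectively, so it is red.
\end{proof}

\begin{lemma}\label{Types}
If $a_0=1$, then position $0$ is of one of the following two types.
\begin{enumerate}[(A)]
\item $a_{\pm2}\geq2$, $a_{\pm3}\geq3$, $a_{\pm4}\in\{0,1,4\}$, and $a_{\pm5}\leq2$.
\item $\eps=1$, $a_{\pm2}=4$, $a_{\pm3}=2$, and $0$ is not red.
\end{enumerate}
Moreover, if $o_j=0$ and $|j|\geq2$, then $\eps=1$ and $g_j=0$.
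\end{lemma}
\begin{proof}
Here $e_{0j}=1+\eps+o_j-g_j$ with $g_j\leq2+\eps$. Call $j$ \emph{low} if $o_j\in\{-2,-1\}$. Then $e_{0j}\leq1$, so $e_{0j}\leq-2$ and $g_j\geq3+\eps+o_j>\eps$. Call $j$ \emph{high} if $o_j\in\{0,1\}$ and $j$ is not a twin of $0$. Then $e_{0j}\geq-1$, so $e_{0j}\geq2$ and $g_j\leq\eps+o_j-1\leq\eps$. This proves the last assertion.

If a high $i$ and a low $j$ lay on opposite sides of $0$, then $g_{ij}=g_i$ and
\[
e_{ij}=(o_i+\eps-g_i)+o_j\in\{1,2\}+\{-2,-1\}=\{-1,0,1\},
\]
which is impossible. By Lemma~\ref{Zeros} there is no zero in $[-3,3]$, so each of $\pm3$ is high or low. It follows that either no position is low or no position is high. In the first case we have (A). In the second case call the one \emph{flat}. Then
\[
a_{\pm2}\in\{1,4\},\qquad a_{\pm3}\in\{1,2\},\qquad a_{\pm4}\neq4,
\]
and a neighbour of $0$ with value at most $2$ is a twin of $0$. Note that two ones which are two or three steps apart are both flat. We show that a flat one at $0$ satisfies (B).

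Suppose that $a_2=1$. Then $g_2=2+\eps$, so $2$ is a flat twin of $0$. Hence $a_{-1},a_3\leq2$, so $-1$ and $3$ are twins of $0$ as well. Also $a_4\in\{1,4\}$ and $a_4\neq4$, so the same argument applies to the ones at $2$ and $4$. Thus $1,2,3,4$ are all twins of $0$. As $e_{0j}\leq1$ for $j\geq5$, position $0$ has no right partner, a contradiction.

So $a_{\pm2}=4$ for every flat one. Since $e_{02}\neq1$, we have $g_2\leq1+\eps$. If $a_3=1$, then $3$ is flat and $a_1=4$, and~\eqref{Peak} for the peaks $-2$ and $1$ leaves no value for $\delta_3\in[3,6]$. So $a_3=2$, and likewise $a_{-3}=2$. Now $g_3=2+\eps>g_2$, so $g_{23}=g_2$ and $\delta_3=6+\eps-g_2\geq5$. The peak at $-2$ forces $\delta_3=7$. Hence $\eps=1$ and $g_2=0$, which gives (B).
\end{proof}

\begin{lemma}\label{StrongSmall}
In a strong sequence $a_i\in\{2,3,4\}$ for all $i$.
\end{lemma}
\begin{proof}
Let $\eps=0$, so that there are no zeros. If $a_0=1$, then Lemma~\ref{Types} gives $a_{\pm3}=4$, $a_{\pm4}=1$, and $a_5\leq2$. Applying this at $4$ and then at $8$ gives $a_5=4$, a contradiction. From now on let $\eps=1$.

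Suppose that there is a zero. By Lemma~\ref{Zeros} we may assume that $0$ is a red one, $-4$ is a zero, and $-1$ is a peak. Red ones have type (A), so $a_4\in\{0,1,4\}$. If $a_4=4$, then $g_4=0$ and $0$ is not red. If $a_4=1$, then $4$ touches $0$, so it is red and of type (A). But neither a zero nor a one of type (A) at position $4$ allows a peak at $-1$. So there are no zeros.

Next let $0$ be a one of type (B). Every $j$ with $-3\leq o_j\leq-1$ touches $0$ and is not red. The peak at $2$ and~\eqref{Peak} do not restrict $a_4$ directly, but $o_{-3}=-1$, so $-3$ is not red, and it would touch a peak at $4$. Hence $a_4\neq4$, so $4$ is not red and $\delta_4=a_4+5$. The peak at $-2$ then gives $a_4=3$. If $a_5\geq2$, then $5$ is not red and $\delta_5\in\{7,8\}$, which the same peak forbids. So $a_5=1$, and this one has type (A) because $a_3=2$. The same holds to the left of $0$.

We have shown that every position five steps from a one has value at most $2$, that two ones which are four steps apart both have type (A), and that if there is any one then there is a one of type (A).

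Let $0$ be any one of type (A). If $a_4=a_{-4}=1$, then $a_1\geq3$ and $a_1\leq2$. So, after a reflection, $a_4=4$ and $g_4=0$. This shows that ones of either type are never red. Position $5$ is not red, since it is a one or it has value $2$ and touches $0$.

Put $j=9+a_5$, so that $r_5=j-3$. Either $j$ is a one or it touches $5$, so $j$ is not red. On the other hand $r_4=9$. If $a_5=1$, then $j=10$ has value at most $2$ and touches the peak at $4$. If $a_5=2$, then $j=11$ is a peak or touches the peak at $4$. In both cases $j$ is red, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{NoSeq} for strong sequences]
Take positions $i$ and $i+1$ of different colours. After a reflection $a_i\geq a_{i+1}$, and so $|r_i-r_{i+1}|\leq1$. Let $r=\min\{r_i,r_{i+1}\}$. If $r_i=r_{i+1}$, then $r+3$ touches both positions. So $\{r_i,r_{i+1}\}=\{r,r+1\}$. Neither $r+3$ nor $r+4$ may touch both, which forces $a_{r+3}=4$ and $a_{r+4}=2$. Of the two positions $k\in\{i,i+1\}$, the peak $r+3$ touches the one with $r_k=r$, and $r+4$ touches the other.

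We have found a peak $p$ such that $p+1$ has value $2$ and is not red. Repeat the argument with $i=p$. This time $r_{p+1}<r_p$, so we obtain a peak touching $p+1$, a contradiction.
\end{proof}

\section{Finding cycles of length at most $12$}\label{SecLower}

\begin{proof}[Proof of Theorem~\ref{Lower}]
Lengths $3$, $4$, and $5$ are covered by~\cite{EFGS}, and length $6$ by~\cite{NPS}. Suppose that some $\ell$ with $7\leq\ell\leq12$ is avoidable, and let $N$ be large. By Proposition~\ref{LongPath}, a sufficiently large degree $3$-critical graph $G$ without $C_\ell$ has an induced path $P=t_{-3}t_{-2}\dots t_{N+4}$ of vertices of degree $3$. For $1\leq i\leq N$ let $h_i$ be the neighbour of $t_i$ outside $P$.

Exactly $2|P|+1$ edges meet $P$, where $|P|$ counts vertices. So $V(G-P)$ is tight. Take a stacked ordering of $G-P$ in which $u_4$ has parents $u_1$ and $u_2$. Append $t_{-3},\dots,t_0$ and then $t_{N+4},\dots,t_{N+1}$. This gives a stacked ordering of $K=G-\{t_1,\dots,t_N\}$. Take a $J$-frame on a set $X$ from Lemma~\ref{Start} and extend it to $K$ by Lemma~\ref{Extend}. The added vertices have $\mu\geq1$, and $\gamma$ is finite on all new distinct pairs, so property (a) persists if it holds on $X$.

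For $1\leq i,j\leq N$ define
\[
g_{ij}=\min\{\gamma(h_i,h_j),\ L-2\mu(h_i),\ L-2\mu(h_j)\}.
\]
These are integers in $[0,L]$. They satisfy~\eqref{Ultra}, and $g_{ii}=L-2\mu(h_i)$.

If $\gamma(h_i,h_j)$ is finite, then (F2) gives $g_{ij}=\gamma(h_i,h_j)$, and so $d_{ij}=L-m(h_i,h_j)$. Together with the segment of $P$ between $t_i$ and $t_j$, the paths from (F2) form cycles of length
\[
m(h_i,h_j)+s+|i-j|+2=\ell+(s+1-\max J)-e_{ij}\qquad(s\in J).
\]
Therefore $e_{ij}\notin\{-1,0,1\}$ in case (a), and $e_{ij}\notin\{0,1\}$ in case (b).

If $\gamma(h_i,h_j)=\infty$, then $d_{ij}=|\mu(h_i)-\mu(h_j)|$. This is $0$ in case (a). It is at most $1$ in case (b), so there $e_{ij}<0$ for $|i-j|\geq2$.

In case (b) we have $L=\ell-6\leq6$. In case (a) we have $L=\ell-3\leq9$, and $g_{ii},g_{jj}\geq8$ implies $\mu(h_i)=\mu(h_j)=0$, so that $i$ and $j$ are twins. It remains to find partners.

\begin{claim}
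Every $i$ with $L<i\leq N-L$ has a partner on each side, at most $L$ steps away.
\end{claim}
\begin{proof}
Append $t_N,t_{N-1},\dots,t_2$ to $K$. The parents of $t_j$ are $t_{j+1}$ and $h_j$. The vertex $t_{N+1}$ has height at least $4$, so each new vertex has a parent outside $X$. Hence the frame on $X$ is also a frame in the larger graph, and its extension by Lemma~\ref{Extend} agrees on $K$ with the previous one. By~\eqref{Rec},
\[
m(t_{i+1},h_i)\leq L-2,\qquad m(t_j,h_i)=1+\min\{m(t_{j+1},h_i),m(h_j,h_i)\}\quad(i<j\leq N).
\]
Since $m\geq0$, iterating gives some $j$ with $i<j\leq i+L$ and $(j-i)+m(h_j,h_i)\leq L-2$. This says that $e_{ij}\geq2$. Appending $t_1,\dots,t_{N-1}$ instead gives a left partner.
\end{proof}

One of the cases (a) and (b) occurs for infinitely many $N$. Translate the corresponding arrays so that their middle position is $0$. The entries are bounded, so along a subsequence every entry is eventually constant. Partners lie at most $L$ steps away, so they persist in the limit. The limit is a strong sequence in case (a) and a weak sequence in case (b). This contradicts Theorem~\ref{NoSeq}.
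\end{proof}

\section{Concluding remarks}\label{SecRemarks}

By Theorems~\ref{Upper} and~\ref{Lower} and the examples of~\cite{NPS}, the only odd lengths whose status is unknown are $13$, $15$, $17$, and $19$. We have not found a construction avoiding any of them.

\begin{problem}
Is $\ell_0=21$?
\end{problem}

The arguments of Sections~\ref{SecFrames}, \ref{SecPath}, and~\ref{SecLower} work for every $\ell\geq7$. They show that $\ell$ is not avoidable provided that Theorem~\ref{NoSeq} remains true with the bounds $6$ and $9$ replaced by $\ell-6$ and $\ell-3$, the twin condition being imposed on positions with $g_{ii}\geq\ell-4$. This may allow further progress for small $\ell$. It cannot work for all even $\ell$, because the sequences produced by the graphs of Theorem~\ref{Upper} satisfy these relaxed conditions once $\ell$ is large. So a different idea is needed for what remains of the question from~\cite{NPS}.

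\begin{problem}
Is some even length $\ell\geq14$ avoidable?
\end{problem}

Finally, every counterexample to Conjecture~\ref{Conj} needs vertices of very large degree. In the frame used in Lemma~\ref{Bases}, each vertex $v$ is joined to the initial triangle by a path of length $\mu(v)\leq(\ell-3)/2$. Apply this to a degree $3$-critical graph with one vertex of degree $3$ removed. If the graph has $n$ vertices, maximum degree $\Delta$, and no $C_\ell$, we get $n-1\leq3(\Delta+1)^{(\ell-3)/2}$. In particular, Conjecture~\ref{Conj} holds for graphs of maximum degree $n^{o(1)}$.

\end{document}
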